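\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{propD}{Proposition D}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Homogeneous Riemannian manifolds with nullity]{Homogeneous Riemannian manifolds with nullity: the optimal isotropy bound and the classification up to conullity five}
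\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a simply connected homogeneous Riemannian manifold, without Euclidean factor, whose curvature tensor has a non-zero nullity distribution of codimension $k$. We prove that the isotropy group has dimension at most $\frac12(k-3)(k-4)$. Irreducible spaces attain this bound for every $k\geq3$ and every dimension greater than $k$, and we determine all the extremal spaces.

We also classify the spaces with $k\leq5$. For $k\leq4$ the connected isometry group is almost abelian. Irreducible spaces without a transitive solvable group of isometries first appear for $k=5$, in dimension $6$.

When $k$ is unrestricted, every simply connected Lie group with a left invariant metric is the base of an irreducible example. Nilmanifolds with non-trivial nullity exist precisely in nilpotency step at least $5$.
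\end{abstract}

\maketitle

\section{Introduction}

The \emph{nullity} of a Riemannian manifold $M$ at $p$, which goes back to Chern and Kuiper \cite{CK}, is the subspace
$$\nu_p=\{v\in T_pM: R_{v,\,\cdot}=0\}.$$
If $M$ is homogeneous, these subspaces form an autoparallel distribution $\nu$. Its codimension $k$ is the \emph{conullity}. The nullity is called \emph{non-trivial} if $\nu$ is not parallel. In the absence of a Euclidean de Rham factor this just means $\nu\neq0$.

The first homogeneous spaces $G/H$ with non-trivial nullity were found by Di Scala, Olmos and Vittone \cite{DOV1}. For simply connected spaces without Euclidean factor, their Theorem A gives $k\geq3$ and
$$\dim H\leq\tfrac12(k-2)(k-3),$$
and it shows that $G$ is solvable if $k=3$. Their proof uses the osculating distribution $\nu^{(1)}$, spanned by the sections of $\nu$ and their first covariant derivatives. They asked whether, for irreducible spaces, $H$ is always trivial and $G$ is always solvable.

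In \cite{DOV2} the same authors proved that every direction of the nullity is the value of a transvection, and that these transvections generate an abelian ideal. They deduced that $G=\R\ltimes\R^{n-1}$ if $k=3$. They also answered the second question with examples on groups $K\ltimes\R^N$, where $K$ is compact and simple. Gorodski and Guimar\~aes \cite{GG} found an almost abelian example of dimension $5$ and conullity $4$ with a compact quotient.

In this paper we find the optimal form of both the isotropy bound and the solvability statement. To state the results we need three families of spaces, all taken simply connected. Throughout, $\R^m$ carries its standard inner product and basis $e_1,\dots,e_m$.

\smallskip
\noindent{\bf The spaces $M_D$.} For an endomorphism $D$ of $\R^m$, let $M_D$ be the Lie group of $\R Z\ltimes\R^m$, where $\ad_Z=D$. It carries the left invariant metric for which $Z,e_1,\dots,e_m$ are orthonormal. Let $\E$ be the image of $D+D^t$. We call $D$ \emph{admissible} if $\E+D\E\neq\R^m$ and no proper $D$-invariant subspace contains $\E$. We put
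$$k(D)=1+\dim(\E+D\E).$$
The letter $J$ always denotes a tridiagonal matrix
\begin{equation}\label{J}
J=\lambda\,e_1e_1^t+\sum_{j=1}^{m-1}b_j(e_{j+1}e_j^t-e_je_{j+1}^t),\qquad m\geq3,\quad b_j>0.
\end{equation}
Except in the next family, we require $\lambda>0$.

\smallskip
\noindent{\bf The spaces $N(J,\alpha,\beta,\gamma,\delta)$.} Here $\delta>0$, the numbers $\lambda,\alpha,\beta,\gamma$ are real, and $(\lambda,\gamma)\neq(0,0)$. The space is the Lie group with left invariant orthonormal frame $Z,U_1,U_2,e_1,\dots,e_m$ whose only non-zero brackets are
$$[Z,e_j]=Je_j,\quad [Z,U_1]=\beta U_2+\gamma e_1,\quad [Z,U_2]=\alpha U_2,\quad [U_1,U_2]=\delta U_2 .$$
For $\alpha=\beta=\gamma=0$ it is the product of $M_J$ and a hyperbolic plane.

\smallskip
\noindent{\bf The spaces $P(\kappa,\rho,w)$.} For $\kappa=0$ let $\fl$ be the abelian Lie algebra with basis $Z_1,Z_2$. For $\kappa>0$ let $\fl\simeq\so(3)$ have a basis $Y,Z_1,Z_2$ with
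$$[Y,Z_1]=Z_2,\qquad [Y,Z_2]=-Z_1,\qquad [Z_1,Z_2]=\kappa Y.$$
Let $\rho:\fl\to\so(m)$, $m\geq4$, be a representation generated by a vector $w$. We require that $\rho(Z_1)w$ and $\rho(Z_2)w$ be linearly independent, and that $\rho(Y)w=0$ if $\kappa>0$. Modify the Lie algebra $\fl\ltimes\R^m$ by adding $w$ to the bracket $[Z_1,Z_2]$. Then $P(\kappa,\rho,w)$ is the homogeneous space of this algebra with isotropy $\R Y$ (trivial if $\kappa=0$), in which $Z_1,Z_2,e_1,\dots,e_m$ are orthonormal.

\begin{thmA}
Let $M^n$ be a simply connected homogeneous Riemannian manifold without Euclidean de Rham factor, with non-trivial nullity of codimension $k$. Let $G=I(M)^o$, and let $H$ be the isotropy group of $I(M)$ at $p$.

\smallskip
{\rm(1)} $H$ acts faithfully on $(\nu_p^{(1)})^\perp$, and
$$\dim H\leq\tfrac12(k-3)(k-4).$$
For all $n>k\geq3$, equality is attained by the irreducible spaces $M_{J\oplus\mu I_{k-3}}$, where $\mu\neq0$ and $J$ has size $n-k+2$.

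\smallskip
{\rm(2)} For $k\geq6$, equality holds if and only if $M$ is isometric to one of
$$M_{J\oplus\mu I_{k-3}},\qquad M_J\times S^{k-3},\qquad M_J\times\Hy^{k-3},$$
where the sphere and the hyperbolic space have any non-zero constant curvature. For $k=5$ the extremal spaces are these, the $P(\kappa,\rho,w)$ with $\kappa>0$, and the $M_D$ with $D$ admissible, $k(D)=5$ and $D$ commuting with an orthogonal complex structure.

\smallskip
{\rm(3)} If $k\leq4$, then $G=\R\ltimes\R^{n-1}$ and it acts simply transitively. For every $k\geq5$ there are irreducible examples with $G$ non-solvable. For $k=5$ and every $n\geq6$ there are irreducible examples on which no solvable group of isometries acts transitively.
\end{thmA}

So the first question of \cite{DOV1} has a negative answer. More precisely, $5$ is the least conullity, and $6$ the least dimension, in which either $\dim H>0$ or $G$ is non-solvable. Up to this threshold we can list all the spaces.

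\begin{thmB}
The manifolds of Theorem A with $k\leq5$ are, up to isometry, exactly the following.

\smallskip
{\rm(1)} For $k=3$: the spaces $M_J$. The characteristic polynomial of $J$ gives a bijection from the isometry classes in dimension $n\geq4$ onto the monic real polynomials of degree $n-1$ all of whose roots have positive real part.

\smallskip
{\rm(2)} For $k=4$: the spaces $M_D$ with
$$D=(C\oplus0)+\sum_{j=2}^{m-1}b_j(e_{j+1}e_j^t-e_je_{j+1}^t),\qquad m\geq4,\quad b_j>0,$$
where $C$ is a $2\times2$ matrix with $C+C^t$ invertible. Two of them, $M_D$ and $M_{D'}$, are isometric if and only if $D'$ is orthogonally conjugate to $\pm D$.

\smallskip
{\rm(3)} For $k=5$: the spaces $M_D$ with $D$ admissible and $k(D)=5$, the spaces $N(J,\alpha,\beta,\gamma,\delta)$, the products $M_J\times S^2$, and the spaces $P(\kappa,\rho,w)$. The irreducible ones with non-solvable $G$ are exactly the $P(\kappa,\rho,w)$ with $\kappa>0$.
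\end{thmB}

The group in part (1) was already identified in \cite{DOV2}. The link between the matrices \eqref{J} and stable polynomials is classical: they are a form of the Schwarz matrices of Routh--Hurwitz theory (see \cite{T}).

We do not list the spaces with $k\geq6$, and we do not determine all the isometries between the spaces in part (3). For arbitrary $k$, Corollary \ref{criterion} turns the theorem of \cite{DOV2} into a linear-algebraic criterion. The next result shows that a list covering all $k$ would involve every left invariant metric on every Lie group.

\begin{thmC}
Let $L$ be a simply connected Lie group of positive dimension with a left invariant metric. Then there are a representation $V$ of $L$ and a left invariant metric on $L\ltimes V$ which is irreducible, has non-trivial nullity, and makes the projection onto $L$ a Riemannian submersion.
\end{thmC}

Finally, Proposition C of \cite{DOV1} excludes non-trivial nullity on $2$-step nilmanifolds. The optimal range is the following.

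\begin{propD}
A simply connected nilpotent Lie group of step at most $4$ has trivial nullity for every left invariant metric. For every $s\geq5$ there is an irreducible $s$-step nilmanifold with non-trivial nullity.
\end{propD}

Our starting point is the abelian ideal of \cite{DOV2}. We filter it in both directions, beginning at the nullity. The associated graded space is a module over a polynomial ring, and its multiplication is non-degenerate in the relevant degrees. This couples three of the four pieces of $\nu^\perp$, which \cite{DOV1} treats as independent. The proofs of the statements above are assembled in Section \ref{proofs}.

\section{Preliminaries and basic facts}\label{prel}

Let $M$ be a simply connected homogeneous Riemannian manifold. Fix $p\in M$ and put $T=T_pM$. Let $\g$ be the Lie algebra of all Killing fields and $\h$ its isotropy algebra at $p$. For $Z\in\g$ we write $B_Z=(\nabla Z)_p\in\so(T)$. Inside inner products and tensors, $Z$ stands for $Z_p$. We use the standard identities (see \cite[Section 2]{DOV1})
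\begin{gather}
[X,Z]_p=B_ZX-B_XZ,\qquad B_{[X,Z]}=R_{X,Z}-[B_X,B_Z],\label{bracket}\\
2\la B_XZ,Z'\ra=\la[Z,X],Z'\ra+\la[Z,Z'],X\ra+\la[X,Z'],Z\ra.\label{koszul}
\end{gather}
A field $X\in\g$ is a \emph{transvection} (always at $p$) if $B_X=0$. In that case
\begin{equation}\label{transv}
[X,Z]_p=B_ZX,\qquad B_{[X,Z]}=R_{X,Z}\qquad(Z\in\g).
\end{equation}

A subalgebra $\g'\subset\g$ is \emph{transitive} if its values at $p$ fill $T$. The pair $(\g',\g'\cap\h)$ and the inner product on $T$ then determine $M$ up to isometry. Conversely, the Lie algebra of a transitive group is identified with a transitive subalgebra by sending each element to minus the field that it induces.

We shall use two elementary facts. First, each $B_Z$ preserves every parallel $I(M)^o$-invariant distribution, in particular the tangent spaces of the de Rham factors. Second, if an ideal of a transitive subalgebra consists of transvections, then its elements are transvections at every point. So they are parallel, and the ideal is zero if $M$ has no Euclidean factor.

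\subsection{Abelian ideals}

Let $\fa$ be an abelian ideal of a transitive subalgebra $\g'$. If $X\in\fa$ vanishes at $p$, then $\ad_X$ has square zero on $\g'$ and induces the skew-symmetric map $-B_X$ on $T$. Hence $X=0$. So we may regard $\fa$ as a subspace of $T$.

For $Z\in\g'$ let $S_Z$ be the symmetric part of $\ad_Z|_\fa$. For $Z,Z'\in\g'$ perpendicular to $\fa$, let $F(Z,Z')$ be the orthogonal projection of $[Z,Z']_p$ to $\fa$. If $X,X',X''\in\fa$ and $Z,Z'\perp\fa$, then \eqref{koszul} gives
\begin{equation}\label{BX}
\begin{gathered}
\la B_XX',X''\ra=0,\qquad \la B_XZ,X'\ra=\la S_ZX,X'\ra,\\
2\la B_XZ,Z'\ra=\la F(Z,Z'),X\ra .
\end{gathered}
\end{equation}
The \emph{defect} $\E\subset\fa$ is the span of the images of all the $S_Z$ and of the values of $F$. We call $\fa$ \emph{admissible} if $\E$ generates $\fa$ as an ideal of $\g'$, but $\E+[\g',\E]\neq\fa$. For the ideal $\R^m$ of $M_D$ this agrees with the definition in the Introduction. In the next lemma, orthogonal complements are taken in $\fa$.

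\begin{lema}\label{defect}
{\rm(i)} The transvections in $\fa$ form the subspace $\E^\perp$. Those with value in $\nu_p$ form the subspace $\nu':=(\E+[\g',\E])^\perp$.

{\rm(ii)} A subspace of $\E^\perp$ is an ideal of $\g'$ if and only if its orthogonal complement is an ideal.

{\rm(iii)} If $\fa$ is admissible, then $[\g',\nu']$ contains a transvection whose value is not in $\nu_p$. In particular, the nullity is non-trivial.
\end{lema}

\begin{proof}
The first assertion is \eqref{BX}. By \eqref{transv}, the value of $X\in\E^\perp$ lies in $\nu_p$ if and only if $[\g',X]\subset\E^\perp$. Moreover,
\begin{equation}\label{skew}
\la[Z,X],X'\ra=-\la X,[Z,X']\ra\qquad(X\in\E^\perp,\ X'\in\fa,\ Z\in\g').
\end{equation}
This gives (i) and (ii).

If $\fa$ is admissible, then $\nu'\neq0$, and $\nu'$ is not an ideal by (ii). Choose $X_0\in\nu'$ and $Z\in\g'$ with $[X_0,Z]\notin\nu'$. This field is a transvection, so by (i) its value $B_ZX_0$ is not in $\nu_p$. Hence $\nu$ is not parallel.
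\end{proof}

\begin{lema}\label{irred}
Let $\fa$ be admissible. Suppose that the orthogonal complement of $\fa$ in $T$ has a basis $z_1,\dots,z_r$ such that each of the vectors $z_1,\dots,z_r,z_1+\dots+z_r$ lies in the image of some $B_X$ of rank two. Then $M$ is irreducible.
\end{lema}

\begin{proof}
By Lemma \ref{defect}(iii), $M$ is not flat. So if it is reducible, there is a non-trivial orthogonal splitting $T=T_1\oplus T_2$ preserved by all the $B_Z$. The image of a skew-symmetric map of rank two that preserves the splitting lies in $T_1$ or in $T_2$. Hence each of the listed vectors lies in $T_1$ or in $T_2$. By linear independence they all lie in the same one, say $T_1$. Thus $T_2\subset\fa$.

Let $X\in T_2$ and $Z\perp\fa$. Then $B_XZ=B_ZX-[X,Z]_p\in\fa$. For $X'\in\fa$, \eqref{BX} gives $\la B_XZ,X'\ra=\la B_{X'}Z,X\ra=0$. So $B_XZ=0$, and the first formula in \eqref{BX} then gives $B_X=0$. By \eqref{transv}, $T_2$ is an ideal contained in $\E^\perp$. By Lemma \ref{defect}(ii) and admissibility, $T_2=0$, a contradiction.
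\end{proof}

\subsection{Transvections along the nullity}

Let $\n_0\subset\g$ be the space of transvections with value in $\nu_p$.

\begin{teo}[{\cite[Theorem 1.1]{DOV2}}]\label{DOV}
Every vector of $\nu_p$ is the value of an element of $\n_0$, and $\n_0$ generates an abelian ideal of $\g$.
\end{teo}

This is stated in \cite{DOV2} for irreducible $M$. It is clear for Euclidean space. It follows in general because both $\g$ and $\nu_p$ are direct sums over the de Rham factors.

Put $\n_1=\n_0+[\g,\n_0]$. By \eqref{transv} and Theorem \ref{DOV}, $\n_1$ consists of commuting transvections. In particular,
\begin{equation}\label{flat}
R_{\n_1,\n_1}=0 .
\end{equation}

\begin{cor}\label{criterion}
Assume that $M$ has no Euclidean factor. Then its nullity is non-trivial if and only if $\g$ has an admissible abelian ideal. In this case, every abelian ideal of a transitive subalgebra $\g'$ that contains $\n_0$ is admissible, and $\nu_p=(\E+[\g',\E])^\perp$.
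\end{cor}

\begin{proof}
Let $\fa\supset\n_0\neq0$ be such an ideal. Lemma \ref{defect}(i) gives the formula for $\nu_p$. The orthogonal complement in $\fa$ of the ideal generated by $\E$ is an ideal of transvections, so it is zero. Thus $\fa$ is admissible. The equivalence now follows from Theorem \ref{DOV} and Lemma \ref{defect}(iii).
\end{proof}

\section{The osculating distributions and the isotropy}\label{osc}

In this section and the next, $M$ satisfies the hypotheses of Theorem A, and $\fa$ is the abelian ideal generated by $\n_0$. Define
$$\n_{j+1}=\n_j+[\g,\n_j]\quad(j\geq0),\qquad \n_{j-1}=\{X\in\n_j:[\g,X]\subset\n_j\}\quad(j\leq0).$$
Then $[\g,\n_j]\subset\n_{j+1}$ for all $j$. The descending chain stabilizes at an ideal of transvections, so $\n_j=0$ for $j\ll0$. Since $\n_1$ consists of transvections, \eqref{transv} shows that the formula for $\n_{j-1}$ also holds for $j=1$.

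Let $\fu$ be the normalizer of $\n_0$ in $\g$. It contains $\fa$ and $\h$. By the Jacobi identity and induction in both directions, $\fu$ normalizes every $\n_j$. By \eqref{transv} and \cite[Lemma 3.1]{DOV1}, the values at $p$ of $\n_1$, $\n_2$ and $\fu$ form the subspaces $\nu_p^{(1)}$, $\nu_p^{(2)}$ and $\mathcal U_p$ of \cite{DOV1}. Put
$$V_j=\n_j/\n_{j-1},\qquad W=\fu/(\n_2+\h),\qquad Q=\g/\fu,$$
$$a=\dim V_1,\qquad c=\dim V_2,\qquad d=\dim W,\qquad q=\dim Q .$$
Then $k=a+c+d+q$. The bracket induces $H$-equivariant products $Q\times V_j\to V_{j+1}$, written $(z,x)\mapsto zx$. Since $[[Z,Z'],\n_j]\subset\n_{j+1}$, they satisfy $z(z'x)=z'(zx)$.

\begin{lema}\label{module}
{\rm(i)} $QV_1$ spans $V_2$.

{\rm(ii)} If $j\leq1$, $x\in V_j$ and $Qx=0$, then $x=0$.

{\rm(iii)} If $z\in Q$ and $zV_1=0$, then $z=0$.

\noindent Moreover, $a,c,q\geq1$.
\end{lema}

\begin{proof}
Parts (i) and (ii) restate the formulas for $\n_2$ and $\n_{j-1}$. If $zV_1=0$, then $Q(zV_0)=z(QV_0)=0$. So $zV_0=0$ by (ii), which means that $z$ is represented by an element of $\fu$. This proves (iii). Since $\n_0\neq0$ is not an ideal, $a,q\geq1$. Then $c\geq1$ by (ii).
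\end{proof}

\begin{lema}\label{types}
{\rm(i)} If $a=1$, then $c=q=1$.

{\rm(ii)} If $q=1$, then $a=c$.

{\rm(iii)} If $c=1$, then $a=q\leq2$. If moreover $q=2$ and $w\in\n_2\setminus\n_1$, then $B_w$ has rank two and image $\mathcal U_p^\perp$.

\noindent Consequently, if $k\leq5$, then either $a=c=q=1$, or $k=5$, $d=0$ and $(a,c,q)$ is $(2,2,1)$ or $(2,1,2)$.
\end{lema}

\begin{proof}
Part (ii) follows from Lemma \ref{module}(i) and (ii).

Let $a=1$, and choose $x\in V_0$ and $z'\in Q$ with $z'x\neq0$. If $q\geq2$, there is $z\neq0$ with $zx=0$. Then $z(z'x)=z'(zx)=0$, so $zV_1=0$. This contradicts Lemma \ref{module}(iii). Hence $q=1$, and (i) follows from (ii).

Let $c=1$. By Lemma \ref{module}, the pairing $Q\times V_1\to V_2$ is non-degenerate, so $a=q$. Take $w\in\n_2\setminus\n_1$. The $2$-form $\omega=\la B_w\cdot,\cdot\ra$ is non-zero. Otherwise $\n_2$ would consist of transvections, and \eqref{transv} would give $\n_1=\n_0$.

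For $X\in\n_1$ write $[X,Z]\equiv\xi_X(Z)w$ modulo $\n_1$. Every linear form on $T$ that vanishes on $\mathcal U_p$ is some $\xi_X$. By \eqref{transv}, $R_{X,Z}=\xi_X(Z)B_w$, so the first Bianchi identity reads
$$\xi_X\wedge\omega=0 .$$
A non-zero $2$-form is divisible by at most two independent $1$-forms, and if it is divisible by two, it is a multiple of their product. This proves (iii).

Finally, if $k\leq5$ and $a\geq2$, then $c+q\leq3$, so (ii) or (iii) applies.
\end{proof}

\begin{teo}\label{bound}
The group $H$ acts faithfully on the direct sum of $W$ and any two of the spaces $V_1,V_2,Q$. Moreover, $\dim H\leq\binom{k-3}2$. If equality holds and $k\geq6$, then $a=c=q=1$ and $\h\simeq\so(W)$.
\end{teo}

\begin{proof}
Since $H$ acts orthogonally, the $H$-module $T$ is isomorphic to $\bigoplus_{j\leq2}V_j\oplus W\oplus Q$. Suppose that $h\in H$ acts trivially on two of $V_1,V_2,Q$. By equivariance and Lemma \ref{module}, it acts trivially on the third. By Lemma \ref{module}(ii) and descending induction, it acts trivially on every $V_j$ with $j\leq0$. If $h$ is also trivial on $W$, then it is trivial on $T$, and so it is the identity.

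Let $r\leq s\leq t$ be the numbers $a,c,q$ in increasing order. We have shown that
$$\dim H\leq\binom d2+\binom r2+\binom s2 .$$
If $t=1$, the right hand side is $\binom d2$ and $d=k-3$. If $t\geq2$, we write it as
$$\binom{k-t-1}2-(r-1)(s-1)-d(r+s-1),$$
where $1\leq k-t-1\leq k-3$. This is at most $\binom{k-3}2$. Equality forces $t=2$, $r=1$ and $d=0$, and hence $k\leq5$.
\end{proof}

\section{Homogeneous spaces with small conullity or large isotropy}

\subsection{The case $a=1$}

Here $c=q=1$ and $d=k-3$, and $\h$ embeds in $\so(W)$ by Theorem \ref{bound}.

\begin{lema}\label{split}
If $a=1$, then $\fu$ is an ideal of $\g$ and $\fa$ is central in $\fu$. Moreover, $\ff=\{U\in\fu:U\perp\n_2\}$ is an ideal of $\fu$ containing $\h$, and $\fu=\n_2\oplus\ff$.
\end{lema}

\begin{proof}
By Lemma \ref{module}(ii), $\dim V_j\leq1$ for $j\leq1$. For $U\in\fu$, the map $\ad_U|_{\n_1}$ is skew-symmetric by \eqref{transv}, and it preserves a complete flag. So it is zero. For $Z\in\g$ and $X\in\n_0$ we then have
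$$[[U,Z],X]=[U,[Z,X]]-[Z,[U,X]]=0 .$$
Thus $\fu$ is an ideal. Its centralizer is an ideal containing $\n_0$, and so it contains $\fa$.

Let $X\in\n_1$, so that $B_X=0$. Formula \eqref{koszul} with $Z,Z'\in\fu$ gives $X\perp[\fu,\fu]$. Now apply \eqref{koszul} with $Z\in\g$ and $Z'\in[\fu,\fu]$. The second term on the right vanishes because $[\fu,\fu]$ is an ideal of $\g$. The third vanishes because $X$ is central in $\fu$. Hence $[Z,X]\perp[\fu,\fu]$. Therefore $[\fu,\fu]\subset\ff$, and the lemma follows.
\end{proof}

Choose $Z\in\g$ with $Z_p$ a unit vector perpendicular to $\fu$. Since $H^o$ is compact and connected, we may assume that $[\h,Z]=0$.

Suppose that $\n_2$ is an ideal of $\g$. Let $e_i$ be a unit vector of $\n_{3-i}$ perpendicular to $\n_{2-i}$, for $1\leq i\leq m=\dim\n_2$. Note that $m\geq3$. The defect of $\n_2$ is $\R e_1$, since $\n_1$ consists of transvections and $\n_2$ does not. So $S_Z=\lambda e_1e_1^t$ for some $\lambda$. Also, $[Z,e_{i+1}]$ lies in the span of $e_i,\dots,e_m$, and it has a non-zero $e_i$-component by Lemma \ref{module}(ii). After changing the signs of $Z$ and of the $e_i$ if necessary, we obtain
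\begin{equation}\label{isJ}
\ad_Z|_{\n_2}=J\quad\text{as in \eqref{J}, with }\lambda\geq0 .
\end{equation}
If $\R Z+\ff$ is a subalgebra, then $F=0$, and so $\lambda>0$.

\begin{prop}\label{a1}
Assume that $a=1$.

{\rm(i)} If $d\geq2$ and $\h\simeq\so(d)$, then $M$ is isometric to $M_J\times S^d$, to $M_J\times\Hy^d$, or to $M_{J\oplus\mu I_d}$ with $\mu\neq0$. In the last case $\g$ is solvable if $d=2$.

{\rm(ii)} If $d\leq2$ and $\h=0$, then $\g$ is solvable. Either $\fu$ is abelian and $M=M_D$ with $D$ admissible and $k(D)=k$, or $d=2$ and $M=N(J,\alpha,\beta,\gamma,\delta)$.
\end{prop}

\begin{proof}
(i) The orbit through $p$ of the group generated by $\ff$ has dimension $d$ and isotropy algebra $\so(d)$. So it has constant curvature, and $\ff$ is $\so(d+1)$, $\so(d,1)$ or $\so(d)\ltimes\R^d$.

Suppose that $\ff$ is semisimple. Then $\ff=[\fu,\fu]$ and $\n_2$ is the center of $\fu$, so both are ideals of $\g$. We have $\ad_Z|_\ff=\ad_Y$ for some $Y\in\ff$ that commutes with $\h$. The vector $Y_p$ is fixed by $\mathrm{SO}(d)$, so $Y\in\h$. After replacing $Z$ by $Z-Y$, the algebra $\g$ is the orthogonal direct sum of the ideals $\R Z\ltimes\n_2$ and $\ff$. By \eqref{isJ}, $M$ is one of the two products.

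Suppose that $\ff=\so(d)\ltimes\R^d$. The nilradical $\n_2\oplus\R^d$ of $\fu$ is an abelian ideal of $\g$. Since $\ad_Z$ commutes with $\h$, it preserves both summands. It acts on $\R^d$ as a scalar $\mu$, after subtracting an element of $\h$ from $Z$ if $d=2$. By \eqref{isJ}, $M=M_{J\oplus\mu I_d}$. If $\mu$ were zero, $\R^d$ would be an ideal of transvections. For $d=2$ the algebra $\fu$ is solvable, and hence so is $\g$.

(ii) Here $\dim\ff\leq2$, so $\g$ is solvable. If $\ff$ is abelian, then $\g=\R Z\ltimes\fu$ with $\fu$ abelian, and Corollary \ref{criterion} applies.

Otherwise $\ff$ has an orthonormal basis with $[U_1,U_2]=\delta U_2$, $\delta>0$. The center $\n_2$ and the derived algebra $\R U_2$ of $\fu$ are ideals of $\g$. So \eqref{isJ} holds, and $[Z,U_2]=\alpha U_2$. The Jacobi identity for $Z,U_1,U_2$ shows that $[Z,U_1]$ has no $U_1$-component. Its $\n_2$-component $F(Z,U_1)$ lies in the defect $\R e_1$. Thus $[Z,U_1]=\beta U_2+\gamma e_1$. Since the defect is non-zero, $(\lambda,\gamma)\neq(0,0)$.
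\end{proof}

\subsection{The case $a=2$, $k=5$}

By Lemma \ref{types}, $d=0$. Hence $\fa=\n_2$ and $\fu=\fa\oplus\h$. By Theorem \ref{bound}, $\dim\h\leq1$.

\begin{prop}\label{a2}
Assume that $a=2$ and $k=5$.

{\rm(i)} If $q=1$, then $\g$ is solvable and $M=M_D$ with $D$ admissible and $k(D)=5$. If $\h\neq0$, then $D$ can be chosen to commute with an orthogonal complex structure.

{\rm(ii)} If $q=2$, then $M=P(\kappa,\rho,w)$ and $\g$ is its defining algebra.
\end{prop}

\begin{proof}
(i) Since $\dim\g/\fa\leq2$, the algebra $\g$ is solvable. Choose a unit $Z\perp\fa$ that commutes with $\h$. Then $\R Z\ltimes\fa$ is transitive with trivial isotropy, and Corollary \ref{criterion} applies.

If $\h\neq0$, it acts trivially on $Q$, and so faithfully on the plane $V_2$. Multiplication by $Z$ embeds every $V_j$, $j\leq1$, equivariantly in $V_2$. Hence a suitable generator of $\h$ acts on $\fa$ as an orthogonal complex structure. It commutes with $D=\ad_Z|_\fa$.

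(ii) Here $\n_1$ is a hyperplane of $\fa$. By Lemma \ref{types}(iii), $B_X\fa=0$ for all $X\in\fa$. So, by \eqref{BX}, all the $S_Z$ vanish. The defect is the line $\n_1^\perp$, and it is spanned by the values of $F$.

Thus $\fl=\g/\fa$ acts on $\fa$ by an orthogonal representation $\rho$. An element of $\ker\rho$ normalizes $\n_0$, so it is represented by an element of $\h$. This element is trivial on $V_1$ and $V_2$, so it is zero by Theorem \ref{bound}. Therefore $\fl$ is a compact Lie algebra of dimension $2+\dim\h$.

If $\h=0$, then $\fl$ is abelian. Take orthonormal $Z_1,Z_2\perp\fa$ and put $w=[Z_1,Z_2]\in\fa$.

If $\h\neq0$, it acts trivially on the line $V_2$, and so faithfully on $Q$. Choose an $\h$-invariant complement to $\h$ in $\{Z\in\g:Z\perp\fa\}$. It has an orthonormal basis $Z_1,Z_2$ with $[Y,Z_1]=Z_2$ and $[Y,Z_2]=-Z_1$ for some $Y\in\h$. Since $[Z_1,Z_2]$ commutes with $Y$, it equals $\kappa Y+w$ with $w\in\fa$ and $\rho(Y)w=0$. Since $\fl$ is compact, $\kappa>0$.

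In both cases $\E=\R w$. By Corollary \ref{criterion}, $w$ generates $\fa$. Moreover, $\E+[\g,\E]$ is a proper subspace of dimension $a+c=3$. So $\rho(Z_1)w$ and $\rho(Z_2)w$ are independent, and $\dim\fa\geq4$.
\end{proof}

\section{The model spaces}

We now check that the spaces in the Introduction have the stated conullity. In each case $\g'$ is the defining algebra and $\fa=\R^m$.

\begin{prop}\label{MD}
If $D$ is admissible, then $M_D$ is irreducible and has non-trivial nullity of codimension $k(D)$. The spaces $N(J,\alpha,\beta,\gamma,\delta)$ have no Euclidean factor and have non-trivial nullity of codimension $5$.
\end{prop}

\begin{proof}
Write $\g'=\R Z\ltimes\fu'$ with $\fu'=Z^\perp$. In the second family $\E=\R e_1$ and $\E+[\g',\E]=\R e_1+\R e_2$. So in both families $\fa$ is admissible, and the subspace $\nu'$ of Lemma \ref{defect} has the stated codimension in $T$. We show that $\nu_p=\nu'$.

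By Lemma \ref{defect}(iii) there is $X\in\n_1\cap\fa$ with $X_p\notin\nu_p$. It commutes with $\fu'$, so $R_{X,\fu'}=0$ by \eqref{transv}. Hence $R_{X,Z}\neq0$, and \eqref{flat} gives $\n_1\perp Z$.

Let $\Sigma$ be the orbit through $p$ of the group generated by $\fu'$. It is a hypersurface isometric to $\R^m$ or to $\R^m\times\Hy^2$, on which $\fa$ acts by translations of $\R^m$. Let $v\in\nu_p$. For $U\in\fu'$, both $v$ and $B_Uv$ are values of elements of $\n_1$, so they are perpendicular to $Z$. Thus $v$ is tangent to $\Sigma$ and lies in the kernel of its second fundamental form.

By the Gauss equation, $v$ lies in the nullity of $\Sigma$. So $v=X'_p$ for some $X'\in\fa$. The field $X'$ is parallel on $\Sigma$, and the second fundamental form vanishes on $v$. Hence the skew-symmetric map $B_{X'}$ vanishes on the hyperplane $T_p\Sigma$, and so it is zero. This proves that $v\in\nu'$.

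The tangent space of a Euclidean factor would now be an ideal of $\g'$ contained in $\nu'$. It is zero by Lemma \ref{defect}(ii). Finally, for $M_D$ and $X\in\fa$ with $S_ZX\neq0$, \eqref{BX} shows that $B_X$ has rank two and that its image contains $Z$. So Lemma \ref{irred} applies.
\end{proof}

\begin{prop}\label{P}
The spaces $P(\kappa,\rho,w)$ exist, are irreducible, and have non-trivial nullity of codimension $5$. For $\kappa>0$ they admit no transitive solvable group of isometries, and they occur in every dimension $n\geq6$.
\end{prop}

\begin{proof}
The only Jacobi identity to be checked is the one for $Y,Z_1,Z_2$, and it reads $\rho(Y)w=0$. For $\kappa>0$ the simply connected group of $\g'$ is $\mathrm{SU}(2)\ltimes\R^m$, by the Levi decomposition. It contains no torus of dimension two, so all its one-parameter subgroups are closed. Since $\ad_Y$ is skew-symmetric on $\g'/\R Y$, the Riemannian homogeneous space exists.

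All the $S_Z$ vanish and $\E=\R w$. So $\fa$ is admissible, and $\nu'$ has codimension $5$ in $T$. By \eqref{BX}, $B_w$ has rank two and its image is spanned by $Z_1,Z_2$. Lemma \ref{irred} gives irreducibility.

The fields $X$ in the span of $\rho(Z_1)w$ and $\rho(Z_2)w$ are perpendicular to $w$, so they are transvections. By \eqref{transv},
$$R_{X,Z}=|w|^{-2}\la X,\rho(Z)w\ra B_w .$$
It follows that $\nu_p\subset\fa$. Since $\rho$ is orthogonal, each $X\in\fa$ has constant length on $M$. For a Killing field of constant length, $\la R_{z,X}X,z\ra=|B_Xz|^2$ for all $z\in T$. So the elements of $\fa$ with value in $\nu_p$ are transvections, and $\nu_p=\nu'$.

Let $\kappa>0$. By Theorem \ref{bound}, $\g'$ is the algebra of all Killing fields. A transitive subalgebra projects onto a subalgebra of $\so(3)$ of dimension at least two, hence onto $\so(3)$. So it is not solvable.

Let $\mathcal H_\ell$ be the space of spherical harmonics of degree $\ell$ on $S^2$. We may take $\R^m=\mathcal H_\ell$ with $\ell\geq2$, or $\R^m=\mathcal H_0\oplus\mathcal H_\ell$ with $\ell\geq1$, and let $w$ have a non-zero zonal component in each summand. This gives $n=2\ell+3$ and $n=2\ell+4$, respectively.
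\end{proof}

\begin{lema}\label{normal}
{\rm(i)} An endomorphism $D$ is admissible with $k(D)=3$ if and only if $D$ or $-D$ is orthogonally conjugate to some $J$. It is admissible with $k(D)=4$ if and only if it is orthogonally conjugate to a matrix as in Theorem {\rm B(2)}.

{\rm(ii)} The characteristic polynomial gives a bijection from the orthogonal conjugacy classes of the matrices $J$ of size $m\geq3$ onto the monic real polynomials of degree $m$ all of whose roots have positive real part.
\end{lema}

\begin{proof}
(i) The displayed matrices are clearly admissible, with the stated $k(D)$. Conversely, put $\E_i=\E+D\E+\dots+D^i\E$ and $\E_{-1}=0$. Then $D$ maps $\E_i/\E_{i-1}$ onto $\E_{i+1}/\E_i$, and $\E_1\neq\E$. If $k(D)\leq4$, it follows that $\dim\E=k(D)-2$, and that the $\E_i$ grow by one dimension at a time until they fill $\R^m$.

Choose an orthonormal basis adapted to this flag, with $De_1\in\E$ if $k(D)=4$. In this basis $D$ vanishes below its subdiagonal, and $D+D^t$ is supported on $\E$. So $D$ is tridiagonal, and changes of sign give the stated form.

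(ii) The symmetric part of $J$ is the quadratic form $\xi^2$, where $\xi=\sqrt\lambda\,\la e_1,\cdot\ra$. The forms $\xi,\xi J,\dots,\xi J^{m-1}$ are a basis of the dual space. So if $Jx=\mu x$ with $0\neq x\in\mathbb C^m$, then $(\operatorname{Re}\mu)|x|^2=|\xi(x)|^2>0$. Integrating the derivative of $\la e^{-tJ}x,e^{-tJ}y\ra$ gives Lyapunov's formula
$$\la x,y\ra=2\int_0^\infty\xi(e^{-tJ}x)\,\xi(e^{-tJ}y)\,dt .$$
In the coordinates $\xi J^i$, the matrix of $J$ depends only on its characteristic polynomial. By the formula, so does the inner product. This proves injectivity.

Conversely, given a polynomial as in the statement, take its companion matrix $D$ and a cyclic linear form $\xi$. The same integral defines an inner product for which the symmetric part of $D$ is $\xi^2$. No non-zero invariant subspace lies in $\ker\xi$. So $D$ is admissible, with $k(D)=3$ and positive trace, and (i) applies.
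\end{proof}

\section{Examples over an arbitrary Lie group}\label{arbitrary}

The construction in this section is a truncated form of the Gelfand--Naimark--Segal construction. Let $\fl\neq0$ be the Lie algebra of a Lie group $L$, and let $\mathsf U_0\subset\mathsf U_1\subset\cdots$ be the usual filtration of its enveloping algebra $\mathsf U$. Let $u\mapsto u^*$ be the anti-automorphism with $Z^*=-Z$ for $Z\in\fl$. For an $\fl$-module with an inner product, $S_Z$ denotes the symmetric part of the action of $Z$.

\begin{lema}\label{GNS}
Let $V_0=\mathsf UX$ be a finite-dimensional module such that $u\mapsto uX$ is injective on $\mathsf U_4$.

{\rm(i)} $V_0$ has an inner product such that every $S_Z$ vanishes on $\mathsf U_1X$, but some $S_Z$ is non-zero.

{\rm(ii)} For every $\xi\in\fl^*$, $V_0$ has an inner product such that $S_ZX=\xi(Z)X'$ for all $Z\in\fl$ and some fixed $X'\neq0$.
\end{lema}

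\begin{proof}
We begin with a remark. Let $V'\subset V_0$ be a subspace, and let $\psi:V'\to V_0^*$ be a linear map such that $\psi(x)(y)$ is an inner product on $V'$. Then the annihilator $C$ of $\psi(V')$ is a complement to $V'$. Declare $C\perp V'$ and give $C$ any inner product. The result is an inner product on $V_0$ with $\la x,\cdot\ra=\psi(x)$ for all $x\in V'$.

Let $\mathsf U$ act on $C_c^\infty(L)$ by left invariant differential operators. A suitable finite sum $f$ of functions with disjoint supports makes $u\mapsto uf$ injective on $\mathsf U_2$. Choose $\phi\in V_0^*$ with $\phi(uX)=\int(uf)f$ for $u\in\mathsf U_4$, where the integral is taken with respect to a right Haar measure. Then
$$\phi(u^*u'X)=\int(uf)(u'f)$$
is an inner product on $\mathsf U_2$.

For (i), take $V'=\mathsf U_2X$ and $\psi(uX)=\phi\circ u^*$. For $u\in\mathsf U_1$ and $y\in V_0$ we get
$$\la ZuX,y\ra=-\phi(u^*Zy)=-\la uX,Zy\ra ,$$
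that is, $S_Z(uX)=0$. Suppose that $\fl$ acted skew-symmetrically both for this inner product and for the one obtained by doubling it on $C$. Then $V'$ would be a submodule, being an eigenspace of the operator that relates the two. This is false, since $\mathsf U_3X\neq\mathsf U_2X$. So one of the two inner products satisfies (i).

For (ii), choose $0\neq\eta\in V_0^*$ that vanishes on $V'=\mathsf U_1X$. Put $\psi(X)=\phi$ and $\psi(ZX)=-\phi\circ Z+2\xi(Z)\eta$. On $V'$ this gives the same inner product as before, so the remark applies. Then $\la S_ZX,\cdot\ra=\xi(Z)\eta$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By a theorem of Harish-Chandra \cite{HC}, every non-zero element of $\mathsf U$ acts non-trivially on some finite-dimensional module. Taking a finite direct sum and then a cyclic submodule, we get $V_0$ and $X$ as in Lemma \ref{GNS}.

Let $z_1,\dots,z_r$ be a basis of $\fl$, and put $z_{r+1}=z_1+\dots+z_r$. Let $\tilde V$ be the orthogonal sum of $r+2$ copies of $V_0$, numbered $0,\dots,r+1$. Give the copy $0$ the inner product of Lemma \ref{GNS}(i). For $i\geq1$, give the copy $i$ that of Lemma \ref{GNS}(ii) with $\xi=\la z_i,\cdot\ra$.

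Let $\E\subset\tilde V$ be the span of the images of the $S_Z$, and let $V$ be the submodule that it generates. By \eqref{skew}, $V^\perp$ is a submodule, and all the $S_Z$ vanish on it. Give $\fl\ltimes V$ the orthogonal sum inner product. Then $L\ltimes V\to L$ is a Riemannian submersion, $F=0$, and the defect of the ideal $V$ is $\E$.

Let $X_i$ be the projection to $V$ of the vector $X$ in the copy $i$. We have $X_0\neq0$. Otherwise the whole copy $0$ would lie in $V^\perp$, and all the $S_Z$ would vanish on it. By Lemma \ref{GNS}(i), $X_0\perp\E+\fl\,\E$. Hence $V$ is admissible, and the nullity is non-trivial by Lemma \ref{defect}.

For $i\geq1$, \eqref{BX} and Lemma \ref{GNS}(ii) show that $B_{X_i}$ has rank two and that its image contains $z_i$. By Lemma \ref{irred}, $L\ltimes V$ is irreducible.
\end{proof}

\section{The proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem B]
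All the listed spaces satisfy the hypotheses and have the stated conullity, by Propositions \ref{MD} and \ref{P} and Lemma \ref{normal}(i).

Conversely, let $k\leq4$. By Lemma \ref{types}, $a=1$ and $d\leq1$, so $\h=0$. By Proposition \ref{a1}(ii), $\g=\R Z\ltimes\fu$ with $\fu$ abelian, and $M=M_D$ with $D$ admissible and $k(D)=k$. An isometry between two such spaces can be assumed to match the base points. It then induces an isomorphism of their Killing algebras that preserves the inner products and the canonically defined ideals $\fu$. So $M_D$ and $M_{D'}$ are isometric if and only if $D'$ is orthogonally conjugate to $\pm D$. Since $J$ has positive trace, Lemma \ref{normal} gives parts (1) and (2).

Let $k=5$. By Lemma \ref{types}, either $a=1$ and $d=2$, in which case $\h$ is $0$ or $\so(2)$, or $a=2$. Propositions \ref{a1} and \ref{a2} give the list in part (3); recall that $M_J\times\Hy^2$ belongs to the second family. They also show that $\g$ is solvable unless $M$ is $M_J\times S^2$, $M_J\times\Hy^2$, or $P(\kappa,\rho,w)$ with $\kappa>0$. The last assertion follows from this and Proposition \ref{P}.
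\end{proof}

\begin{proof}[Proof of Theorem A]
The $H$-module $(\nu_p^{(1)})^\perp$ is isomorphic to $V_2\oplus W\oplus Q$. So the faithfulness and the bound in (1) follow from Theorem \ref{bound}.

Let $D=J\oplus\mu I_{k-3}$, with $\mu\neq0$ and $J$ of size $n-k+2$. Then $\E=\R e_1\oplus\R^{k-3}$, so $D$ is admissible with $k(D)=k$. By Proposition \ref{MD}, $M_D$ is irreducible, of dimension $n$ and conullity $k$. The group $\mathrm{SO}(k-3)$ acts on it by isometric automorphisms. This completes (1).

For $k\geq5$, the products in (2) also have conullity $k$ and admit this isotropy. If $D$ commutes with an orthogonal complex structure, then $M_D$ has a circle of isometric automorphisms. So all the spaces listed in (2) are extremal. The converse follows from Theorem \ref{bound} and Proposition \ref{a1}(i) if $k\geq6$. For $k=5$ it follows from Lemma \ref{types} and Propositions \ref{a1}(i) and \ref{a2}.

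If $k\leq4$, we saw above that $\h=0$ and $\g=\R Z\ltimes\R^{n-1}$. Since $M$ is simply connected, $G$ acts simply transitively. For $k\geq6$, the isometry group of $M_{J\oplus\mu I_{k-3}}$ contains $\mathrm{SO}(k-3)$, so $G$ is not solvable. For $k=5$, use Proposition \ref{P}. This proves (3).
\end{proof}

Theorem C was proved in Section \ref{arbitrary}.

\begin{proof}[Proof of Proposition D]
Let $M$ be a simply connected nilpotent Lie group of step at most $4$ with a left invariant metric. By Wilson's theorem \cite{W}, its Lie algebra $\g'$ is the nilradical of $\g$. So $\g'$ contains the abelian ideal generated by $\n_0$.

Let $X\in\n_0$, $Z\in\g'$ and $D=\ad_Z$. Both $X$ and $DX$ are transvections, so \eqref{skew} gives
$$|D^2X|^2=-\la DX,D^3X\ra=\la X,D^4X\ra=0,\qquad |DX|^2=-\la X,D^2X\ra=0 .$$
Thus $\n_0$ is a central ideal of $\g'$ that consists of transvections. Its elements are parallel fields. By Theorem \ref{DOV} they span $\nu$, so the nullity is trivial.

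For $s\geq5$, apply Lemma \ref{GNS}(i) to $\fl=\R$, acting on $V_0=\R[t]/(t^s)$ by the operator $D$ of multiplication by $t$, with $X=1$. Then $\E\neq0$ and $X\perp\E+D\E$. The invariant subspace generated by $\E$ has an invariant complement, by Lemma \ref{defect}(ii). Since $D$ is a single Jordan block, this subspace is $V_0$. So $D$ is admissible. The group $M_D$ is $s$-step nilpotent, and by Proposition \ref{MD} it is irreducible with non-trivial nullity.
\end{proof}

\end{document}
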